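\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{corf}{Corollary F}
\newtheorem*{thme}{Theorem E}
\newtheorem*{thmg}{Theorem G}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\normaleq}{\trianglelefteq}
\newcommand{\fs}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
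\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\syl}{\mathrm{Syl}}

\begin{document}

\title{A Brauer--Fowler Theorem for Fusion Systems on $p$-groups of Bounded Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fusion systems; Nilpotency class; Finite simple groups}
\subjclass[2020]{20D20; 20D15; 20D05}

\begin{abstract}
We prove that if a finite $p$-group supports a saturated fusion system with trivial $p$-core, then its order is bounded in terms of $p$, its nilpotency class and the rank of its center. Thus, at every prime, only finitely many reduced fusion systems have a given class and a center of given rank. The proof does not use the classification of the finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Very few finite $p$-groups support a saturated fusion system with trivial $p$-core, and a basic problem in the subject is to say which ones do. Progress has mostly come from fixing an invariant of the $p$-group and listing the systems that remain. This has been done for groups of small order \cite{AOV,PS,BGLvB}, for $2$-groups of sectional rank at most four \cite{Oli}, and for groups of maximal class \cite{GP}. The invariant studied here is the nilpotency class. Unlike the others, it places no limit on the number of generators.

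Let $\fs$ be a saturated fusion system on a non-trivial $p$-group $S$ with $O_p(\fs)=\{1\}$. Burnside's fusion theorem shows that $S$ is non-abelian. When $S$ has class two, the possibilities for $O^{p'}(\fs)$ were determined by van Beek \cite{vB}, who deduced from them the theorem of Gilman and Gorenstein on simple groups \cite{GG}. One reads off from his list that $|S|\leq p^{3m}$, where $m$ is the rank of $Z(S)$.

In class three there are already infinitely many exotic examples (see \cite{GPSvB}). The closest earlier result valid in every class concerns the exponent. Goldschmidt \cite{GolThesis} bounded the exponent of a Sylow $2$-subgroup of a simple group in terms of its class, and Lynd and Park \cite{LP} extended his work to fusion systems and to all primes. These theorems leave the number of generators of $S$ uncontrolled. For instance, they do not say whether infinitely many $2$-groups of class three with center of order $2$ support reduced fusion systems. We show that this cannot happen, in any class and at any prime.

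\begin{main}
For each $c\geq 1$ there is an integer $e=e(c)\geq 2$ with the following property. Suppose that $p$ is any prime, $S$ is a finite $p$-group of nilpotency class at most $c$, and $Z(S)$ has rank $m$. Then one of the following holds:
\begin{enumerate}
\item $|S|\leq p^{(m+1)^e}$; or
\item $S$ has a non-trivial, characteristic, elementary abelian subgroup which is normal in every saturated fusion system on $S$.
\end{enumerate}
In particular, if $S$ supports a saturated fusion system $\fs$ with $O_p(\fs)=\{1\}$, then $|S|\leq p^{(m+1)^e}$.
\end{main}

We prove a more general statement, about strongly closed subgroups, as Theorem \ref{Relative}. Neither parameter can be dropped from the bound. A Sylow $p$-subgroup of $\PSL_3(p^m)$ has class two and order $p^{3m}$. A Sylow $p$-subgroup of $\PSL_{c+1}(p)$ has class $c$, center of order $p$ and order $p^{c(c+1)/2}$. Nor do $c$ and $m$ bound $|S|$ in the absence of a fusion system, as the extraspecial groups show.

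\begin{corf}
Given $p$, $c$ and $m$, there are up to isomorphism only finitely many saturated fusion systems $\fs$ with $O_p(\fs)=\{1\}$ on $p$-groups of class at most $c$ whose center has rank at most $m$. In particular, only finitely many reduced fusion systems, realizable or exotic, are supported on such groups.
\end{corf}

It is conjectured that the Benson--Solomon systems \cite{LO} are the only simple exotic fusion systems at the prime $2$, and this has been verified on groups of order at most $2^{10}$ \cite{BGLvB}. By Corollary F, the conjecture has at most finitely many counterexamples for each value of $(c,m)$.

The Main Theorem can be compared with two classical results. Brauer and Fowler \cite{BF} bounded the order of a simple group in terms of the centralizer of an involution, so that a given local structure leads to finitely many groups. Corollary F is a finiteness statement of this kind, with the class and the center as the local data. On the other hand, alternative (ii) has the form of Glauberman's $ZJ$-theorem \cite{Gla} and its relatives \cite{Ste,KL}. Those theorems assume that certain sections, such as $\mathrm{Qd}(p)$ or $\mathrm{Sym}(4)$, are absent. In (ii) nothing is assumed of the fusion system beyond saturation, and $p=2$ is allowed.

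We should be clear about what is not proved. The Main Theorem is a bound and not a classification. The integer $e(c)$ can be computed from the proof, but it is very large. We expect that $m^e$ can be replaced by a linear function of $m$, as in class two. We also expect that, for simple systems, $m$ is itself bounded in terms of $c$ and the orders of the groups $N_S(E)/E$ with $E$ essential. We prove neither statement.

The proof starts from an observation used throughout \cite{vB}: in class two, the derived subgroup of an essential subgroup $E$ is centralized by $O^{p'}(\Aut_{\fs}(E))$. In higher class we replace the derived subgroup by the intersection $Y_j(k)$ of the groups $\gamma_j(R)$, taken over \emph{all} subgroups $R$ of index at most $p^k$ in $S$. An automorphism of a subgroup of index $p^\delta$ carries $Y_j(k+\delta)$ into $Y_j(k)$. When the center is small, the pigeonhole principle makes these two groups essentially equal. The use of subgroups which are insensitive to passage to small index was suggested by the role of the quasi-center in the work of Burger and Mozes \cite{BM}. For the argument to work, the relevant essential subgroups must have small index in $S$. The main step is the following theorem, which requires no hypothesis on $Z(S)$ or $O_p(\fs)$.

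\begin{thme}
For each $c\geq 1$ there is a polynomial $f$ with non-negative integer coefficients, depending only on $c$, with the following property. If $\fs$ is a saturated fusion system on a $p$-group $S$ of class at most $c$, and $E$ is an essential subgroup of $\fs$ with $|N_S(E):E|=p^u$, then $|S:E|\leq p^{f(u)}$.
\end{thme}

None of these results relies on a classification of groups with a strongly $p$-embedded subgroup. In the last section we return to finite groups. Combining the Main Theorem with Goldschmidt's theorem on strongly closed abelian subgroups \cite{Gol}, and using no further part of the classification of the finite simple groups, we obtain the following.

\begin{thmg}
Suppose that $G$ is a non-abelian finite simple group, and that $S\in\syl_2(G)$ has class at most $c$ and center of rank $m$. Then $|S|\leq 2^{(m+1)^{e(c)}}$.
\end{thmg}

All groups are finite and maps act on the right. We follow \cite{Gor} for groups and \cite{AKO} for fusion systems. We put $[A,B;0]=A$ and $[A,B;i+1]=[[A,B;i],B]$.

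\section{Group Theory Preliminaries}

The following notation is in force for the whole paper.

\begin{notation}
Fix a prime $p$ and an integer $c\geq 1$. For $p$-groups $Y\le X$, write $\ell(X):=\log_p|X|$ and $\ell(X:Y):=\log_p|X:Y|$. For an integer $k\geq 0$, set $\theta(k):=(k+1)^{c^2}$.
\end{notation}

We often use the inequality $\ell(X:Y_1\cap Y_2)\leq \ell(X:Y_1)+\ell(X:Y_2)$. Our first lemma says that, in bounded class, little is lost on passing between a $p$-group and a subgroup of small index.

\begin{lemma}\label{Polynomial}
Suppose that $N$ is a $p$-group of class at most $c$, and that $E\le N$ with $\ell(N:E)\leq k$.
\begin{enumerate}
\item If $T\normaleq N$, then $\ell(\Omega_1(T\cap Z(E)))\leq \theta(k)\,\ell(\Omega_1(T\cap Z(N)))$.
\item If $B\normaleq E$, then $\ell(\langle B^N\rangle)\leq \theta(k)\,\ell(B)$.
\item If $R\normaleq E$, then $\ell(N:\bigcap_{x\in N}R^x)\leq \theta(k)\,\ell(N:R)$.
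\end{enumerate}
\end{lemma}
\begin{proof}
Assume first that $E\normaleq N$. Choose $x_1,\dots,x_k\in N$ whose images generate $N/E$. Let $\W$ be the set of products of fewer than $c$ of the $x_i$, with repetitions allowed and the empty product included. Then $|\W|\leq (k+1)^{c-1}$.

Let $V$ be an abelian section of $N$ which is normalized by $N$ and centralized by $E$. Each element of $N$ acts on $V$ as an integer polynomial in the non-commuting operators $x_i-1$. As $[V,N;c]=\{1\}$, every monomial of degree at least $c$ in these operators is zero. Expanding the other monomials, we find that

\medskip
\textbf{(1)} $\langle v^N\rangle=\langle v^w\mid w\in\W\rangle$ for every $v\in V$.
\medskip

For (i), take $V=\Omega_1(T\cap Z(E))$ and write $V=C_V(N)\times V_1$. By \textbf{(1)}, the group $\bigcap_{w\in\W}V_1^{w^{-1}}$ is the largest $N$-invariant subgroup of $V_1$. It meets $C_V(N)$ trivially and so is trivial. Hence $\ell(V)\leq|\W|\,\ell(C_V(N))$, and $C_V(N)\le\Omega_1(T\cap Z(N))$.

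For (ii), set $B^*:=\langle B^N\rangle\le E$ and $B_1:=\prod_{w\in\W}B^w\normaleq E$. Applying \textbf{(1)} to $V=B^*/[B^*,E]$ gives $B^*=B_1[B^*,E]$. Since $E$ is nilpotent, $B^*=B_1$. Thus $\ell(B^*)\leq|\W|\,\ell(B)$.

For (iii), set $R^*:=\bigcap_{x\in N}R^x$ and $R_1:=\bigcap_{w\in\W}R^{w^{-1}}\normaleq E$, and take $V=Z(E/R^*)$. If $v\in V\cap (R_1/R^*)$, then $\langle v^N\rangle\le R/R^*$ by \textbf{(1)}, and so $v=1$. Hence $R_1=R^*$. That is, $R^*$ is an intersection of at most $|\W|$ conjugates of $R$.

In general, the groups $E_i:=EZ_i(N)$ form a chain $E=E_0\normaleq E_1\normaleq\dots\normaleq E_c=N$. We apply the above to each of the $c$ pairs $E_i\normaleq E_{i+1}$ in turn. Each step multiplies the quantity in question by at most $(k+1)^{c-1}$, and the lemma follows.
\end{proof}

The next lemma is a version of the familiar fact that a non-zero polynomial of low degree over a finite field is non-zero at many points. The proof is the standard one for the minimum weight of Reed--Muller codes.

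\begin{lemma}\label{Density}
Suppose that $G$ is a $p$-group of class at most $c$ and $V$ is an abelian normal subgroup of $G$. Let $C\le V$ contain no non-trivial normal subgroup of $G$, and let $1\ne w\in V$. Then $w\notin C^g$ for at least $2^{-c}|G|$ elements $g\in G$.
\end{lemma}
\begin{proof}
Write $V$ additively, and let $\rho$ be the proportion of $g\in G$ with $w\notin C^g$. Then $\rho$ is also the proportion of the conjugates of $w$ which lie outside $C$. By hypothesis there is such a conjugate, say $v$.

Choose $g_1,\dots,g_c\in G$ independently and uniformly at random. For $\emptyset\ne I\subseteq\{1,\dots,c\}$, let $g_I$ be the product in increasing order of the $g_i$ with $i\in I$. Each $g_I$ is uniformly distributed in $G$. Since $v(g_1-1)\cdots(g_c-1)=0$, we have $v=\sum_{I}\pm vg_I$. So, whatever the choice of the $g_i$, at least one of the $2^c-1$ elements $vg_I$ lies outside $C$. Hence $1\leq(2^c-1)\rho$.
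\end{proof}

We need two standard facts. First, an automorphism group of a $p$-group which stabilizes a normal series is a $p$-group \cite[Corollary 5.3.3]{Gor}. So if a group $L=O^p(L)$ acts on a $p$-group $X$, and centralizes both $K$ and $X/K$ for some $K\normaleq X$, then $L$ centralizes $X$.

Second, recall that $M<H$ is \emph{strongly $p$-embedded} if $p$ divides $|M|$ but divides none of the orders $|M\cap M^h|$ with $h\in H\setminus M$. Such a subgroup contains a Sylow $p$-subgroup of $H$, and contains $N_H(Q)$ for each non-trivial $p$-subgroup $Q$ of $M$. It therefore contains every $p$-subgroup of $H$ which it meets non-trivially. Conversely, if $\{1\}\ne U\in\syl_p(H)$ and $M<H$ contains $N_H(Q)$ for all $\{1\}\ne Q\le U$, then $M$ is strongly $p$-embedded. See \cite[Proposition A.7]{AKO}.

The last lemma of this section takes the place of a classification of such groups. It applies the usual transfer argument to an exterior power.

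\begin{lemma}\label{Transfer}
Suppose that $M$ is strongly $p$-embedded in $H$, that $U\in\syl_p(M)$, and that $V$ is a $\GF(p)H$-module with $[V,U;c]=0$. If $V$ has a subspace $Y$ of dimension $d$ which is $M$-invariant but not $H$-invariant, then $\ell(U)\leq(c-1)d$.
\end{lemma}
\begin{proof}
Set $t:=\ell(U)$ and assume, for a contradiction, that $t>(c-1)d$. Let $I$ be the augmentation ideal of $\GF(p)U$. If $A$ and $B$ are $\GF(p)U$-modules with $AI^{i+1}=0$ and $BI^{j+1}=0$, then $(A\otimes B)I^{i+j+1}=0$, because
\[(x\otimes y)(u-1)=x(u-1)\otimes yu+x\otimes y(u-1).\]
The $H$-module $W:=(\Lambda^dV)^{\otimes(p-1)}$ is a quotient of $V^{\otimes d(p-1)}$, and $VI^c=0$. So $W$ is annihilated by $I^{(p-1)(c-1)d+1}$.

Choose $u_1,\dots,u_t\in U$ so that each element of $U$ is uniquely of the form $u_1^{i_1}\cdots u_t^{i_t}$ with $0\leq i_j<p$. Then
\[\sigma:=\sum_{u\in U}u=(u_1-1)^{p-1}\cdots(u_t-1)^{p-1}\in I^{(p-1)t},\]
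and we conclude that $W\sigma=0$.

Let $y$ span the line $\Lambda^dY$ and put $w:=y^{\otimes(p-1)}\ne0$. Then $w$ is fixed by $M$. Hence the sum of the vectors $wh$, taken over the right cosets $Mh$ in $H$, is fixed by $H$. Since $U\cap M^h=\{1\}$ for $h\notin M$, the group $U$ permutes the cosets other than $M$ in regular orbits. Each such orbit contributes an element of $W\sigma=0$. The sum is therefore $w$, and so $w$ is fixed by $H$. But then $H$ normalizes the line $\Lambda^dY$, and so normalizes $Y$, a contradiction.
\end{proof}

\section{Fusion Systems}

In this section $\fs$ is a saturated fusion system on a $p$-group $S$. A subgroup $E<S$ is \emph{essential} if it is centric and fully normalized, and $\Out_{\fs}(E)$ has a strongly $p$-embedded subgroup. In this case $\Out_S(E)\cong N_S(E)/E$ is a Sylow $p$-subgroup of $\Out_{\fs}(E)$. Moreover, if $E\le Q\le N_S(E)$, then each element of $\Aut_{\fs}(E)$ which normalizes $\Aut_Q(E)$ extends to a morphism in $\fs$ defined on $Q$. We write $c_x$ for conjugation by $x$, and quote two results.

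\begin{theorem}[Alperin--Goldschmidt]\label{Alperin}
Every isomorphism in $\fs$ is a composite $Q_0\to Q_1\to\dots\to Q_n$ in which the $i$th map is the restriction of an element of $\Aut_{\fs}(E_i)$, where $E_i$ contains $Q_{i-1}$ and $Q_i$, and is either essential or equal to $S$.
\end{theorem}
\begin{proof}
See \cite[Theorem I.3.5]{AKO}.
\end{proof}

\begin{proposition}\label{AbelianNormal}
An abelian subgroup of $S$ is normal in $\fs$ if and only if it is strongly closed in $\fs$.
\end{proposition}
\begin{proof}
See \cite[Corollary I.4.7]{AKO}.
\end{proof}

We now show that if a small subgroup fails to be strongly closed, then the failure is visible in an essential subgroup with small normalizer quotient.

\begin{proposition}\label{Witness}
Suppose that $S$ has class at most $c$, and that $Y\le S$ is $\Aut_{\fs}(S)$-invariant but not strongly closed in $\fs$. Then there is an essential subgroup $E$ such that $Y\cap E$ is not $\Aut_{\fs}(E)$-invariant and $\ell(N_S(E):E)\leq(c-1)\ell(Y)$.
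\end{proposition}
\begin{proof}
By Theorem \ref{Alperin}, there is an essential subgroup $E$ such that $Y_0:=Y\cap E$ is not $\Aut_{\fs}(E)$-invariant. Choose $E$ of maximal order with this property. A second application of Theorem \ref{Alperin} shows that

\medskip
\textbf{(1)} if $Q\le S$ and $|Q|>|E|$, then every morphism in $\fs$ defined on $Q$ maps $Y\cap Q$ into $Y$.
\medskip

Set $H:=\Out_{\fs}(E)$ and $U:=\Out_S(E)$. Since $Y\normaleq S$, the stabilizer of $Y_0$ in $\Aut_{\fs}(E)$ contains $\Aut_S(E)$. Let $M<H$ be the image of this stabilizer. If $E<Q\le N_S(E)$ and $\alpha\in\Aut_{\fs}(E)$ normalizes $\Aut_Q(E)$, then $\alpha$ extends to $Q$, and so $Y_0\alpha=Y_0$ by \textbf{(1)}. Thus $M$ contains the normalizer of each non-trivial subgroup of $U$, and $M$ is strongly $p$-embedded in $H$.

Let $W$ be the subgroup generated by the images of $Y_0$ under $\Aut_{\fs}(E)$, so that $Y_0<W\normaleq E$. Then $V:=W/[W,E]\Phi(W)$ is a $\GF(p)H$-module with $[V,U;c]=0$. The image $\bar{Y_0}$ of $Y_0$ in $V$ is $M$-invariant and generates $V$ as an $H$-module. If $\bar{Y_0}=V$, then $W=Y_0[W,E]$, and as $Y_0\normaleq E$ this forces $W=Y_0$, which is false. So $\bar{Y_0}$ is not $H$-invariant, and Lemma \ref{Transfer} gives $\ell(U)\leq(c-1)\ell(Y)$.
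\end{proof}

It is convenient to replace the automizer of an essential subgroup by a smaller group.

\begin{lemma}\label{MinimalP}
Suppose that $E$ is essential and $E<N\le S$. Then there is $P\le\Aut_{\fs}(E)$ such that, for $L:=O^p(P)$, the following hold:
\begin{enumerate}
\item $L\ne\{1\}$ and $P=L\,\Aut_N(E)$; and
\item $L\le\langle c_x^P\rangle$ for every $x\in N_N(E)\setminus E$.
\end{enumerate}
In particular, if an element of $N_N(E)\setminus E$ centralizes a $P$-invariant section of $E$, then so does $L$.
\end{lemma}
\begin{proof}
Let $M$ be a strongly $p$-embedded subgroup of $\Out_{\fs}(E)$ containing $\Out_S(E)$, and let $\hat M$ be its preimage in $\Aut_{\fs}(E)$. Choose $P\le\Aut_{\fs}(E)$ minimal subject to $\Aut_N(E)\le P\not\le\hat M$.

Let $P_0\in\syl_p(P)$ contain $\Aut_N(E)$. Since $\{1\}\ne\Out_N(E)\le M$, the image of $P_0$ meets $M$ non-trivially, and so $P_0\le\hat M$. As $P=LP_0$, we have $L\not\le\hat M$. Now (i) follows from the minimality of $P$.

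Let $x\in N_N(E)\setminus E$ and $X:=\langle c_x^P\rangle$. The image $u$ of $c_x$ in $M$ is a non-trivial $p$-element. If $X\le\hat M$, then $u^h\in M\cap M^h$ for every $h$ in the image of $P$, and so $P\le\hat M$, a contradiction. Hence $X\not\le\hat M$, and $P=X\Aut_N(E)$ by minimality. So $P/X$ is a $p$-group and (ii) holds. The last statement follows, since the centralizer in $P$ of a $P$-invariant section is normal in $P$.
\end{proof}

\section{The Index of an Essential Subgroup}

In this section we prove Theorem E. The idea is that if $E$ has very many conjugates, then their automizers act ``independently'', and can be used one after another to build a non-trivial commutator of length $c+1$.

\begin{notation}\label{IndexNot}
Let $\fs$ be a saturated fusion system on a $p$-group $S$ of class at most $c$. Let $E$ be essential, let $E<N\le S$, and set $G:=N_S(N)$ and $k:=\ell(N:E)$. We write:
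\begin{itemize}
\item $\theta:=\theta(k)$, \ $a:=\theta^c$, \ $h:=\theta\cdot(k+a^2)$ \ and \ $b(k):=k+ah+c$.
\item $P$ and $L$ for the groups provided by Lemma \ref{MinimalP}.
\item $K$ for the largest subgroup of $E$ which is normal in $G$ and centralized by $L$.
\item $\bar G:=G/K$.
\end{itemize}
\end{notation}

Note that $b$ is a polynomial in $k$ with non-negative integer coefficients which depend only on $c$. Since $P=L\,\Aut_N(E)$ normalizes $K$, it acts on $\bar E$. For $g\in G$, conjugation by $g$ normalizes $N$ and $K$, and carries $E$, $P$ and $L$ to groups $E^g$, $P^g$ and $L^g$ with the same properties.

\begin{lemma}\label{Faithful}
The following hold:
\begin{enumerate}
\item $L$ centralizes no non-trivial subgroup of $\bar E$ which is normal in $\bar G$; and
\item $Z(\bar N)\le Z(\bar E)$, and no element of $N_{\bar N}(\bar E)\setminus\bar E$ centralizes $Z(\bar E)$.
\end{enumerate}
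\end{lemma}
\begin{proof}
Suppose that $K\le K_1\le E$ and $L$ centralizes $\bar{K_1}$. As $L=O^p(L)$ centralizes $K$, it centralizes $K_1$. If $K_1\normaleq G$, then $K_1=K$ by the choice of $K$, which proves (i).

Taking $K_1=E$ and using $L\ne\{1\}$, we see that $L$ does not centralize $\bar E$. By Lemma \ref{MinimalP}, no element of $N_{\bar N}(\bar E)\setminus\bar E$ centralizes $\bar E$. Hence $Z(\bar N)\le Z(\bar E)$. Since $\{1\}\ne Z(\bar N)\normaleq\bar G$, part (i) shows that $L$ does not centralize $Z(\bar E)$. Another application of Lemma \ref{MinimalP} completes the proof.
\end{proof}

The next lemma shows that a small normal subgroup of $\bar N$ lies in every conjugate of $\bar E$ which is in general position.

\begin{lemma}\label{Contain}
Suppose that $A\normaleq\bar N$ and $\ell(A)\leq a$. Then there is $R\normaleq\bar N$ with $[A,R]=\{1\}$ and $\ell(\bar N:R)\leq ah$, such that $A\le\bar E^g$ for every $g\in G$ with $R\bar E^g=\bar N$.
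\end{lemma}
\begin{proof}
Since $A$ is generated by $a$ elements, $|\Aut(A)|\leq p^{a^2}$, and so $\ell(\bar N:C_{\bar N}(A))\leq a^2\leq ah$. If $A$ lies in every $G$-conjugate of $\bar E$, we may take $R=C_{\bar N}(A)$. So assume that some $G$-conjugate $A_0$ of $A$ is not contained in $\bar E$. As $\bar E<A_0\bar E$, there is $x\in N_{A_0}(\bar E)\setminus\bar E$.

Let $\Gamma$ be the intersection of all normal subgroups of $\bar N$ of index at most $p^h$. Then $\Gamma\normaleq\bar G$. Set $C:=C_{\bar E}(A_0)\normaleq\bar E$, so that $\ell(\bar N:C)\leq k+a^2$. For $\beta\in P$, the group $C\beta$ is normal in $\bar E$, has the same order as $C$, and is centralized by $\beta^{-1}c_x\beta$. By Lemma \ref{Polynomial}(iii), $C\beta$ contains a normal subgroup of $\bar N$ of index at most $p^h$, and so contains $\Gamma$. Thus $\Gamma$ lies in $\bar E$ and is centralized by $\langle c_x^P\rangle$. By Lemma \ref{MinimalP}(ii) it is centralized by $L$, and Lemma \ref{Faithful}(i) gives

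\medskip
\textbf{(1)} $\Gamma=\{1\}$.
\medskip

Since $\ell(A)\leq a$, we can now choose at most $a$ normal subgroups of $\bar N$, each of index at most $p^h$, whose intersection $R$ satisfies $A\cap R=\{1\}$. Then $[A,R]=\{1\}$ and $\ell(\bar N:R)\leq ah$.

Suppose that $R\bar E^g=\bar N$ but $A\not\le\bar E^g$, and choose $y\in N_A(\bar E^g)\setminus\bar E^g$. Write $y=y_1y_2$ with $y_1\in R$ and $y_2\in\bar E^g$. Then $y_1$ normalizes $\bar E^g$ and acts on $Z(\bar E^g)$ just as $y$ does. So for $v\in Z(\bar E^g)$ we have $[v,y]=[v,y_1]\in A\cap R=\{1\}$. This contradicts Lemma \ref{Faithful}(ii), applied to $E^g$.
\end{proof}

We will show that the following hypothesis cannot hold.

\begin{hypothesis}\label{Spread}
Notation \ref{IndexNot} holds, and each maximal subgroup of $N$ which contains $E$ has more than $p^{b(k)}$ conjugates under $G$.
\end{hypothesis}

\begin{lemma}\label{Generic}
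Assume Hypothesis \ref{Spread}. Let $R\normaleq\bar N$ with $\ell(\bar N:R)\leq ah$, and let $1\ne w\in Z(\bar N)$. Then there is $g\in G$ such that $R\bar E^g=\bar N$ and $L^g$ does not centralize $w$.
\end{lemma}
\begin{proof}
Choose $g\in G$ uniformly at random. If $R\bar E^g\ne\bar N$, then there are maximal subgroups $N_1$ and $N_2$ of $N$, both containing $K$, with $E\le N_1$, $R\le\bar{N_2}$ and $N_1^g=N_2$. There are fewer than $p^k$ possibilities for $N_1$ and fewer than $p^{ah}$ for $N_2$. For each pair, the probability that $N_1^g=N_2$ is less than $p^{-b(k)}$. So $R\bar E^g\ne\bar N$ with probability less than $p^{k+ah-b(k)}=p^{-c}\leq2^{-c}$.

By Lemma \ref{Faithful}, the group $C:=C_{Z(\bar N)}(L)$ contains no non-trivial normal subgroup of $\bar G$. Moreover, $C^g=C_{Z(\bar N)}(L^g)$. By Lemma \ref{Density}, $L^g$ fails to centralize $w$ with probability at least $2^{-c}$. Hence some $g$ has both of the required properties.
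\end{proof}

\begin{proposition}\label{FewConjugates}
Hypothesis \ref{Spread} does not hold.
\end{proposition}
\begin{proof}
Assume that it does. We prove by induction that, for $0\leq r\leq c$,

\medskip
\textbf{(1)} there is $A\normaleq\bar N$ with $\ell(A)\leq\theta^r$ and $[A,\bar N;r]\ne\{1\}$.
\medskip

\noindent For $r=c$ this is absurd, since $\bar N$ has class at most $c$. For $r=0$, any subgroup of order $p$ in $Z(\bar N)$ will do.

Suppose that $r<c$ and that $A$ satisfies \textbf{(1)}. Let $s\geq r$ be maximal with $[A,\bar N;s]\ne\{1\}$, and choose $1\ne w\in[A,\bar N;s]$. Then $w\in Z(\bar N)$. Let $R$ be as in Lemma \ref{Contain}, and let $g$ be provided by Lemma \ref{Generic}. Replacing $A$, $R$ and $w$ by their conjugates under $g^{-1}$, we may assume that

\medskip
\textbf{(2)} $\bar N=R\bar E$, \ $A\le\bar E$, \ and $L$ does not centralize $w$.
\medskip

As $R$ centralizes $A$, the groups $\bar N$ and $\bar E$ induce the same automorphisms on $A$. Hence $w\in[A,\bar E;s]$, and so $w\beta\in[A\beta,\bar E;s]$ for all $\beta\in P$.

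Choose $x\in N_{\bar N}(\bar E)\setminus\bar E$. The $P$-invariant group $\langle w\beta\mid\beta\in P\rangle$ is not centralized by $L$. By Lemma \ref{MinimalP} it is not centralized by $x$, so $[w\beta,x]\ne1$ for some $\beta\in P$. Let $A^*$ be the normal closure of $A\beta$ in $\bar N$. Then
\[1\ne[w\beta,x]\in[A^*,\bar N;s+1]\le[A^*,\bar N;r+1].\]
Since $A\beta\normaleq\bar E$, Lemma \ref{Polynomial}(ii) gives $\ell(A^*)\leq\theta\,\ell(A)\leq\theta^{r+1}$. So \textbf{(1)} holds for $r+1$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem E]
We first claim that

\medskip
\textbf{(1)} if $E\le N\le S$ and $\ell(N:E)=k$, then $E$ has at most $p^{kb(k)}$ conjugates under $N_S(N)$.
\medskip

This is clear when $k=0$. Let $k>0$ and $G:=N_S(N)$. By Proposition \ref{FewConjugates}, there is a maximal subgroup $N^*$ of $N$ with $E\le N^*$ and $|G:N_G(N^*)|\leq p^{b(k)}$. By induction, $E$ has at most $p^{(k-1)b(k-1)}$ conjugates under $N_G(N^*)$. Since $b$ is increasing, \textbf{(1)} follows.

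Now set $N_1:=N_S(E)$, $N_{i+1}:=N_S(N_i)$ and $k_i:=\ell(N_i:E)$. Then $Z_i(S)\le N_i$, so that $N_c=S$. The number of conjugates of $E$ under $N_{i+1}$ is $|N_{i+1}:N_1|$, and so \textbf{(1)} yields
\[k_{i+1}\leq k_1+k_ib(k_i)\leq k_i(1+b(k_i)).\]
As $k_1=u$, we may take $f$ to be the $(c-1)$-fold iterate of the polynomial $k\mapsto k(1+b(k))$.
\end{proof}

\section{The Proof of the Main Theorem}

We now construct the subgroup in alternative (ii) of the Main Theorem. It costs nothing to work inside a given normal subgroup $T$ of $S$.

\begin{notation}
Let $S$ be a $p$-group of class at most $c$, and let $T\normaleq S$. For $R\le S$, $j\geq1$ and $k\geq0$, we write
\[T_j(R):=[T\cap R,R;j-1]\qquad\text{and}\qquad Y_j(k):=\bigcap_{\ell(S:R)\leq k}T_j(R).\]
\end{notation}

Thus $T_1(R)=T\cap R$ and $T_{c+1}(R)=\{1\}$, while $T_j(R)=\gamma_j(R)$ when $T=S$. The group $T_j(R)$ increases with $R$, and $Y_j(k)$ decreases as $k$ increases. Each $Y_j(k)$ is invariant under every automorphism of $S$ which normalizes $T$.

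\begin{lemma}\label{Shift}
Suppose that $\fs$ is a saturated fusion system on $S$ in which $T$ is strongly closed. Let $E\le S$ with $\ell(S:E)\leq\delta$, and let $\alpha\in\Aut_{\fs}(E)$. Then $Y_j(k+\delta)\le E$ and $Y_j(k+\delta)\alpha\le Y_j(k)$.
\end{lemma}
\begin{proof}
Let $R\le S$ with $\ell(S:R)\leq k$, and set $R^*:=(R\cap E)\alpha^{-1}$. Then $\ell(S:R^*)=\ell(S:R\cap E)\leq k+\delta$, and so $Y_j(k+\delta)\le T_j(R^*)\le E$. Since $T$ is strongly closed, $(T\cap R^*)\alpha=T\cap R\cap E$. Hence
\[Y_j(k+\delta)\alpha\le T_j(R^*)\alpha=T_j(R\cap E)\le T_j(R).\]
Intersecting over all such $R$ gives the result.
\end{proof}

\begin{theorem}\label{Relative}
There is a polynomial $F$ with non-negative integer coefficients, depending only on $c$, with the following property. Let $S$ be a $p$-group of class at most $c$, let $T\normaleq S$, and let $m$ be the rank of $T\cap Z(S)$. If $\ell(T)>F(m)$, then $T$ has a non-trivial elementary abelian subgroup $Y$ such that:
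\begin{enumerate}
\item $Y$ is invariant under every automorphism of $S$ which normalizes $T$; and
\item $Y$ is normal in every saturated fusion system on $S$ in which $T$ is strongly closed.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f$ be as in Theorem E. Set $k_c:=0$, and for $j=c,c-1,\dots,1$ define
\[d_j:=m\,\theta(k_j),\qquad\delta_j:=f((c-1)d_j),\qquad k_{j-1}:=k_j+d_j(k_j+d_j\delta_j).\]
These are polynomials in $m$ with non-negative integer coefficients, and we put $F(m):=k_0$.

Assume that $T$ has no non-trivial elementary abelian subgroup satisfying (i) and (ii). We show by downward induction that, for $c\geq j\geq0$,

\medskip
\textbf{(1)} there is $R_j\le S$ with $\ell(S:R_j)\leq k_j$ and $T_{j+1}(R_j)=\{1\}$.
\medskip

\noindent For $j=0$ this says that $T\cap R_0=\{1\}$. Then $\ell(T)\leq k_0=F(m)$, which proves the theorem.

We start with $R_c=S$. Suppose that $j\geq1$ and that $R_j$ has been found, and write $d:=d_j$ and $\delta:=\delta_j$. Since $T_{j+1}(R_j)=\{1\}$, we have $T_j(R_j)\le T\cap Z(R_j)$. In particular, $T_j(R_j)$ is abelian. By Lemma \ref{Polynomial}(i), the group $V:=\Omega_1(T_j(R_j))$ satisfies $\ell(V)\leq d$.

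For $0\leq i\leq d+1$, the group $Y_j(k_j+i\delta)$ lies in $T_j(R_j)$. So the groups $\Omega_1(Y_j(k_j+i\delta))$ form a descending chain of $d+2$ subgroups of $V$, and two consecutive terms are equal. That is, there is $k$ with $k_j\leq k\leq k_j+d\delta$ and
\[Y:=\Omega_1(Y_j(k))=\Omega_1(Y_j(k+\delta)).\]
This group is elementary abelian, satisfies (i), and has $\ell(Y)\leq d$. We claim that

\medskip
\textbf{(2)} $Y$ satisfies (ii).
\medskip

Let $\fs$ be a saturated fusion system on $S$ in which $T$ is strongly closed. By (i), $Y$ is $\Aut_{\fs}(S)$-invariant. Suppose that $Y$ is not strongly closed in $\fs$. By Proposition \ref{Witness}, there is an essential subgroup $E$ such that $Y\cap E$ is not $\Aut_{\fs}(E)$-invariant and $\ell(N_S(E):E)\leq(c-1)d$. Theorem E gives $\ell(S:E)\leq\delta$. By Lemma \ref{Shift}, we have $Y\le E$, and for each $\alpha\in\Aut_{\fs}(E)$,
\[Y\alpha=\Omega_1(Y_j(k+\delta))\alpha\le\Omega_1(Y_j(k))=Y.\]
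This contradicts the choice of $E$. So $Y$ is strongly closed in $\fs$, and \textbf{(2)} follows from Proposition \ref{AbelianNormal}.

By our assumption $Y=\{1\}$, and so $Y_j(k)=\{1\}$. Since $\ell(V)\leq d$, there are subgroups $Q_1,\dots,Q_t$ of $S$, with $t\leq d$ and each of index at most $p^k$, such that
\[V\cap T_j(Q_1)\cap\dots\cap T_j(Q_t)=\{1\}.\]
Set $R_{j-1}:=R_j\cap Q_1\cap\dots\cap Q_t$. Then $T_j(R_{j-1})$ is a subgroup of the abelian group $T_j(R_j)$ which meets $V$ trivially, and so $T_j(R_{j-1})=\{1\}$. Finally, $\ell(S:R_{j-1})\leq k_j+dk\leq k_{j-1}$. This establishes \textbf{(1)} for $j-1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose $e\geq2$ such that $F(m)\leq(m+1)^e$ for all $m\geq1$, and apply Theorem \ref{Relative} with $T=S$. If $|S|>p^{(m+1)^e}$, then the resulting subgroup $Y$ is characteristic in $S$, and lies in $O_p(\fs)$ for every saturated fusion system $\fs$ on $S$.
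\end{proof}

\begin{proof}[Proof of Corollary F]
By the Main Theorem, only finitely many $p$-groups occur. Each of them supports only finitely many fusion systems.
\end{proof}

\section{Finite Simple Groups With Sylow $2$-subgroups of Bounded Class}

We finish with the consequences for finite groups. The first is a theorem on control of fusion which holds at all primes and has no stability hypothesis.

\begin{proposition}\label{Control}
Suppose that $S$ is a $p$-group of class at most $c$ whose center has rank $m$, and that $|S|>p^{(m+1)^{e(c)}}$. Then $S$ has a non-trivial characteristic elementary abelian subgroup $Y$ with the following property. For every finite group $G$ with $S\in\syl_p(G)$, the subgroup $Y$ is strongly closed in $S$ with respect to $G$, and $\fs_S(G)=\fs_S(N_G(Y))$.
\end{proposition}
\begin{proof}
Take $Y$ as in the Main Theorem. The system $\fs:=\fs_S(G)$ is saturated, and so $Y$ is normal in $\fs$. Hence $Y$ is strongly closed, and each morphism in $\fs$ extends to one which normalizes $Y$. Such a morphism is induced by an element of $N_G(Y)$.
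\end{proof}

At the prime $2$ we combine this with the following case of Goldschmidt's theorem.

\begin{theorem}\label{Goldschmidt}
Suppose that $G$ is a non-abelian finite simple group, and that $S\in\syl_2(G)$ contains a non-trivial abelian subgroup which is strongly closed with respect to $G$. Then either $S$ is elementary abelian, or $G$ is isomorphic to $\Sz(q)$ or $\PSU_3(q)$ for some power $q$ of $2$.
\end{theorem}
\begin{proof}
This follows from \cite[Theorem A]{Gol}.
\end{proof}

\begin{proof}[Proof of Theorem G]
Assume that $|S|>2^{(m+1)^{e(c)}}$. By Proposition \ref{Control}, Theorem \ref{Goldschmidt} applies to $G$. If $S$ is elementary abelian, then $|S|=2^m$. If $G\cong\Sz(q)$ or $\PSU_3(q)$, then $q=2^m$ and $|S|\leq q^3$. In every case $\log_2|S|\leq3m\leq(m+1)^2$. Since $e(c)\geq2$, this is a contradiction.
\end{proof}

\end{document}
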